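\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bbm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}
\usepackage{cleveref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbbm{R}}
\newcommand{\C}{\mathbbm{C}}
\newcommand{\N}{\mathbbm{N}}
\newcommand{\Q}{\mathbbm{Q}}
\newcommand{\Z}{\mathbbm{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\Ex}[1]{\mathbbm{E}\left[#1\right]}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Why do linearly many switches suffice?]{Why do linearly many switches suffice for two-Hamiltonian universality?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For two Hamiltonians on $\C^d$ with generic spectra, Garbaravi\v{c}ius and Wolf bounded the number of switches needed to approximate every unitary, and deduced that it is $\mathcal O(d)$ on average over the relative position of the eigenbases. We give a shorter proof of both results, with the same constants. It rests on two facts of plane geometry: a circle has chords of every direction and every length up to its diameter, and for odd $n$ each side of a regular $2n$-gon is parallel to a radius through a vertex. These replace the explicit amplification sequence of the original proof, while a dimension count replaces its rank-reduction lemma. We also show that the average is no longer linear if one Hamiltonian has rank one.
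\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A quantum system with only two available Hamiltonians $H_1$ and $H_2$ on $\C^d$ is steered by deciding when to switch from one to the other. With $n-1$ switches one obtains the evolutions
\begin{equation}\label{eq:word}
 e^{it_1\hat H_1}\cdots e^{it_n\hat H_n},\qquad t_1,\ldots,t_n\geq0,
\end{equation}
in which $\hat H_j$ takes the values $H_1$ and $H_2$ in turn. For almost every pair, these products exhaust $U(d)$ once $n$ is large enough \cite{Llo95,DAl02}. Garbaravi\v{c}ius and Wolf \cite{GW26} recently showed that $n$ of order $d$ is typically enough to make them dense. The purpose of this note is to give a short geometric proof of their result.
\vspace*{5pt}

\paragraph{\bf Related work}
Let the columns of $U\in U(d)$ be eigenvectors of $H_2$, written in an eigenbasis of $H_1$, and let $Q$ index those with non-zero eigenvalue. For generic eigenvalues, the least $n$ that gives density is a number $L_Q(U)$ depending only on $U$ and $Q$. Earlier explicit bounds treat special cases, such as $d=2$ \cite{Low71} and the Fourier matrix \cite{LLM21,GQ25}. The main results of \cite{GW26} are a general bound on $L_Q(U)$ in terms of the moduli of a single vector $u$ (Theorem~1 there), and the consequence that $\Ex{L_Q(U)}=\mathcal O(d)$ for Haar-random $U$ and $|Q|\geq2$ (Theorem~3 there).

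Their proof, the only one we know of, factors the target into $d-1$ Householder reflections and chooses the direction of each, within a given subspace, so that it is cheap to implement. We keep this plan. Such factorizations are classical \cite{Sch50,Wal59,BW02} and were applied to quantum control in \cite{IKV06}.
\vspace*{5pt}

\paragraph{\bf Overview of results}
\Cref{thm:main} and \Cref{thm:haar} below are the two results just mentioned, with unchanged hypotheses and constants. No statement of \cite{GW26} is assumed. The idea that shortens the argument is to take as cheap directions the \emph{chords} $p-q$ of the torus of vectors with the same moduli as $u$.

The longest step towards the general bound in \cite{GW26} is Lemma~3 there. It builds two trigonometric curves coordinate by coordinate and steers $u$ along them, correcting phases after every reflection. In its place we use \Cref{lem:polygon}, which holds for any two unit vectors at the right distance and is proved by walking on the vertices of a regular polygon. The underlying rotation is the same as in \cite{GW26}, namely that of exact amplitude amplification \cite{BHMT02}, but the coordinates, the trigonometric recursion and the phase corrections disappear. The rank-reduction lemma \cite[Lemma~2]{GW26} is not needed either: an ordinary Householder step suffices if its pivot is found by a dimension count.

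The passage from \Cref{thm:main} to flat columns (\Cref{cor:flat}) and to the Haar average follows \cite{GW26}. We give it in a condensed but complete form. \Cref{sec:rankone}, which is not used in the proofs, adds that the hypothesis $|Q|\geq2$ cannot be dropped.

\section{Preliminaries}\label{sec:prelim}

Let $d\geq2$. By a \emph{reflection along} a non-zero vector $v\in\C^d$ we mean any of the unitaries
\[
 R_v(\varphi):=\1+\big(e^{i\varphi}-1\big)\frac{vv^*}{\|v\|^2},\qquad\varphi\in\R .
\]
They form a group that depends only on the line $\C v$, and
\begin{equation}\label{eq:conj}
 R_{Gv}(\varphi)=G\,R_v(\varphi)\,G^*\qquad\text{for all }G\in U(d).
\end{equation}
The first lemma is standard; see \cite[Thm.~3.4]{MMT03} or \cite[Lemma~1]{GW26}.

\begin{lemma}\label{lem:house}
If $\|x\|=\|y\|$ and $y-x\in\C v$, then some reflection along $v$ maps $x$ to $y$.
\end{lemma}
\begin{proof}
The components of $x$ and $y$ in $v^\perp$ agree. Their components in $\C v$ therefore have the same length and differ by a phase.
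\end{proof}

The second is a complex version of the familiar way in which two reflections generate a dihedral group.

\begin{lemma}\label{lem:polygon}
Let $n\in\N$ be odd and let $p,q\in\C^d$ be unit vectors with $\|p-q\|=2\sin\frac{\pi}{2n}$. Then every reflection along $p-q$ is a product of $n$ reflections, each along $p$ or $q$.
\end{lemma}
\begin{proof}
In the real Euclidean space $\C^d=\R^{2d}$, the vectors $p$ and $q$ enclose the angle $\pi/n$. So they are consecutive vertices $z_0=p$, $z_1=q$ of a regular $2n$-gon $(z_j)_{j\in\Z}$ centered at the origin. By symmetry,
\[
 z_j+z_{-j}\in\R p\qquad\text{and}\qquad z_j+z_{2-j}\in\R q .
\]
We claim that every reflection along $z_j$ is a product of $|2j-1|$ reflections along $p$ or $q$. For $j=0,1$ this is clear. For $j<0$, \Cref{lem:house} gives a reflection $R$ along $p$ that maps $-z_{-j}$ to $z_j$, so that $R_{z_j}(\varphi)=R\,R_{z_{-j}}(\varphi)\,R^*$. For $j>1$ the same holds with $q$ and $z_{2-j}$. In both cases we spend two factors and lower $|2j-1|$ by two, so the claim follows by induction.

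Finally, the side $q-p$ makes the angle $\frac{\pi}{2n}+\frac\pi2$ with $p$. It is thus parallel to $z_j$ with $j=(n+1)/2$, for which $|2j-1|=n$.
\end{proof}

\section{Representation by chords of a torus}\label{sec:main}

Let $\cT$ be the group of diagonal unitaries. For $U\in U(d)$ and $Q\subseteq\{1,\ldots,d\}$, put
\begin{align*}
 \cT_{U,Q}&:=\{UDU^*\,|\,D\in\cT,\ D_{jj}=1\text{ for }j\notin Q\},\\
 L_Q(U)&:=\inf\big\{n\in\N\,\big|\,(\cT\cup\cT_{U,Q})^n=U(d)\big\}.
\end{align*}
The group $\cT_{U,Q}$ contains all reflections along the \emph{$Q$-columns} $Ue_j$, $j\in Q$.

This agrees with the description of $L_Q(U)$ in \Cref{sec:intro}, as observed in \cite[Prop.~1]{GW26}. Indeed, suppose that the eigenvalues of $H_1$ are linearly independent over $\Q$, and likewise the non-zero eigenvalues of $H_2$. By Kronecker's theorem, the two evolutions are then dense in $\cT$ and $\cT_{U,Q}$. By continuity and compactness, the closure of the set of products in \Cref{eq:word}, with either Hamiltonian first, is $(\cT\cup\cT_{U,Q})^n$.

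The torus $\cT u$ consists of all vectors with the same moduli as $u$. Write $\|u_{[k]}\|^2$ for the sum of the $k$ smallest of the numbers $|u_i|^2$. The next lemma finds chords of this torus in any subspace. The first half of its proof gives \cite[Lemma~4]{GW26}, which is a weighted form of a lemma of Milman \cite{Mil70}.

\begin{lemma}\label{lem:chord}
Let $u\in\C^d$, let $V\subseteq\C^d$ be a subspace of dimension $k\geq1$, and let $0\leq s\leq\|u_{[k]}\|$. Then there are $p,q\in\cT u$ with $p-q\in V$ and $\|p-q\|=2s$.
\end{lemma}
\begin{proof}
Among the $x\in V$ with $|x_i|\leq2|u_i|$ for all $i$, take one with equality in as many coordinates as possible. There are at least $k$ of these. Otherwise some non-zero $y\in V$ would vanish on all of them, and moving from $x$ in direction $y$ would produce one more. Hence $\|x\|\geq2\|u_{[k]}\|$, and we may scale $x$ down to length $2s$.

The circle of radius $|u_i|$ has chords of every direction and every length up to $2|u_i|$. So $x_i=p_i-q_i$ with $|p_i|=|q_i|=|u_i|$.
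\end{proof}

For $0<s\leq1$, let $n(s)$ be the least odd $n\in\N$ with $\sin\frac{\pi}{2n}\leq s$. Explicitly,
\begin{equation}\label{eq:ns}
 n(s)=2\left\lceil\frac{\pi}{4\arcsin s}-\frac12\right\rceil+1\leq2+\frac{\pi}{2s}.
\end{equation}
This is the number called $2m(s)+1$ in \cite{GW26}.

\begin{theorem}\label{thm:main}
Let $u\in\C^d$ be a unit vector without zero entries and $n_k:=n(\|u_{[k]}\|)$. Up to a global phase, every unitary is a product of $n_1+\cdots+n_{d-1}$ reflections along vectors in $\cT u$. In particular, if each reflection along $u$ is a word in $\cT\cup\cT_{U,Q}$ with at most $c$ letters from $\cT_{U,Q}$, then
\begin{equation}\label{eq:main}
 L_Q(U)\leq1+2c\sum_{k=1}^{d-1}n\big(\|u_{[k]}\|\big).
\end{equation}
\end{theorem}
\emph{Remark:} Excluding zero entries loses nothing, since the bound is void for such $u$.
\begin{proof}
We show by induction on $k$ that a unitary $W$ which is the identity on $V^\perp$, for some $k$-dimensional subspace $V$, is a product of $n_1+\cdots+n_k$ reflections along vectors in $\cT u$. For $k=0$ we have $W=\1$.

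For $k\geq1$, \Cref{lem:chord} provides $p,q\in\cT u$ such that $v:=p-q$ lies in $V$ and has length $2\sin\frac{\pi}{2n_k}$. Since $W-\1$ maps $V$ into itself and $\dim(V/\C v)<\dim V$, there is a non-zero $z\in V$ with $Wz-z\in\C v$. By \Cref{lem:house}, $Wz=Rz$ for some reflection $R$ along $v$. Now $W=R\,(R^*W)$. By \Cref{lem:polygon}, the first factor is a product of $n_k$ reflections along $p$ or $q$. The second is the identity on $V^\perp\oplus\C z$, so the induction hypothesis applies to it.

After multiplication by a phase, any unitary fixes a non-zero vector, so $k=d-1$ gives the first assertion. By \Cref{eq:conj}, each reflection along a vector in $\cT u$ needs at most $c$ letters from $\cT_{U,Q}$. A word with $N$ such letters has length at most $2N+1$ once adjacent diagonal letters are merged, and \Cref{eq:main} follows.
\end{proof}

We turn to the two applications. The first is \cite[Cor.~1]{GW26} and uses the same count.

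\begin{corollary}\label{cor:flat}
If all entries of some $Q$-column of $U$ have modulus $1/\sqrt d$, then $L_Q(U)\leq(6+2\pi^2/9)\,d-5$.
\end{corollary}
\begin{proof}
Take this column as $u$, so that $c=1$. For $k<d$, the number $(n_k-3)/2$ counts the odd $n\geq3$ with $k<d\sin^2\frac{\pi}{2n}$. Summing over $k$ gives
\[
 L_Q(U)\leq1+6(d-1)+4d\sum_{n=3,5,\ldots}\sin^2\frac{\pi}{2n}.
\]
The first four terms of the series add up to less than $0.4252$. By $\sin x\leq x$ and $\sum_{n\text{ odd}}n^{-2}=\pi^2/8$, the rest is less than $0.1230$. The total is below $\pi^2/18$.
\end{proof}

For the Haar average, the choice of $u$ and of the exponent $3/2$ are taken from \cite{GW26}.

\begin{theorem}\label{thm:haar}
If $|Q|\geq2$ and $U$ is Haar distributed on $U(d)$, then
\[
 \Ex{L_Q(U)}\leq\Big(12+18\pi\,\Gamma\big(\tfrac14\big)^{4/3}\Big)\,d-11 .
\]
\end{theorem}
\begin{proof}
Let $a,b$ be two different $Q$-columns. Almost surely, all $y_i:=|a_ib_i|$ are positive. Let $\sigma_k$ be the sum of the $k$ smallest of them. Choose $x\in\cT a$ with the same phases as $b$, so that $b^*x=\sigma_d$, and set
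\[
 u:=R_b(\pi/3)\,x=x+e^{2\pi i/3}\sigma_d\,b .
\]
By \Cref{eq:conj}, this $u$ admits $c=3$. Moreover, $|u_i|^2=|a_i|^2+\sigma_d^2|b_i|^2-\sigma_dy_i\geq\sigma_dy_i$, so $\|u_{[k]}\|^2\geq\sigma_d\sigma_k$.

With $Y:=\frac1d\sum_iy_i^{-3/2}$, convexity of $t\mapsto t^{-3/2}$ gives $(\sigma_k/k)^{-3/2}\leq dY/k$ for all $k\leq d$. Hence $\|u_{[k]}\|^{-1}\leq k^{-5/6}d^{-1/6}\,Y^{2/3}$. As $\sum_{k<d}k^{-5/6}\leq6d^{1/6}$, \Cref{eq:ns,eq:main} yield
\begin{equation}\label{eq:Y}
 L_Q(U)\leq12d-11+18\pi\,Y^{2/3}.
\end{equation}
The squared moduli in a row of $U$ are uniformly distributed on the probability simplex, so Dirichlet's integral gives
\[
 \Ex{Y}=\Ex{|a_1b_1|^{-3/2}}=\Gamma\big(\tfrac14\big)^2\,\frac{\Gamma(d)}{\Gamma(d-\frac32)}\leq\Gamma\big(\tfrac14\big)^2d^{3/2}.
\]
The inequality holds because the convex function $\log\Gamma$ has mean slope $\log d$ on $[d,d+1]$. Now take expectations in \Cref{eq:Y} and use $\Ex{Y^{2/3}}\leq\Ex{Y}^{2/3}$.
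\end{proof}

\section{Hamiltonians of rank one}\label{sec:rankone}

One might hope to shorten the last proof further by working with a single column. This is not possible, as the following weighted form of the hybrid argument for quantum search \cite{BBBV97} shows.

\begin{proposition}\label{prop:lower}
Let $|Q|=1$ and suppose that the $Q$-column $u$ of $U$ has no zero entry. Then
\[
 L_Q(U)\geq\Big(\sum_{i=1}^d|u_i|^{-2}\Big)^{1/2}-1 .
\]
Consequently, for $|Q|=1$ and Haar-distributed $U$, we have $\Ex{L_Q(U)}/d\to\infty$ as $d\to\infty$.
\end{proposition}
\begin{proof}
Assume $L_Q(U)<\infty$. Here $\cT_{U,Q}$ consists of the reflections along $u$. Write the cyclic shift as an alternating word with $N\leq(L_Q(U)+1)/2$ of them, and move all diagonal letters to the right using \Cref{eq:conj}. This leaves a product $R_1\cdots R_N$ with zero diagonal, where $R_t=R_{x_t}(\varphi_t)$ and $x_t\in\cT u$. For $A:=\operatorname{diag}(|u_i|^{-2})$ we have $\|Ax_t\|^2=\tr A$, and telescoping gives
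\[
 \tr A=\tr\big[A(\1-R_1\cdots R_N)\big]=\sum_{t=1}^N\big(1-e^{i\varphi_t}\big)\,x_t^*AR_1\cdots R_{t-1}x_t\leq2N\sqrt{\tr A}.
\]
This proves the bound.

For Haar-distributed $U$, the column $u$ has the law of a normalized vector of independent standard complex Gaussians $g_1,\ldots,g_d$. So $d^{-2}\tr A$ has the law of $\big(\frac1d\sum_i|g_i|^2\big)\big(\frac1d\sum_i|g_i|^{-2}\big)$. Since $\Ex{|g_1|^{-2}}=\infty$, this product tends to infinity almost surely by the law of large numbers. Fatou's lemma gives the second assertion.
\end{proof}

\end{document}
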